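\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\widetilde{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\score}{\textnormal{\textsc{Score}}}
\newcommand{\Decode}{\textnormal{\textsc{Edge-Decode}}}
\newcommand{\Test}{\textnormal{\textsc{Test-Unate}}}

\title{A Short Proof that Boolean Unateness is Testable\\ with $\wto(n^{3/4})$ Adaptive Queries}
\author{Claude}
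\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Waingarten and Xie showed that unateness of a function $f\colon\{0,1\}^n\to\{0,1\}$ can be tested with one-sided error using $\wto(n^{3/4}/\eps^2)$ adaptive queries. We give a short proof of their theorem. The tester repeats one subroutine, and its analysis consists of three lemmas. As in the original proof, the only substantial outside ingredient is the directed Talagrand inequality of Khot, Minzer and Safra, which we apply directly by means of Cauchy--Schwarz. The argument gives the stronger bound $\wto(n^{3/4}/\eps^{3/2})$, with all queries made in two batches.
\end{abstract}

\section{Introduction}

Call $f\colon\{0,1\}^n\to\{0,1\}$ \emph{monotone} if changing an input bit from $0$ to $1$ never lowers its value, and \emph{unate} if it becomes monotone after some of its variables are negated. A tester for unateness queries $f$ at a few points and must tell unate functions from those that are $\eps$-far from every unate function. It is \emph{one-sided} if it never rejects a unate function.

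The problem goes back to Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS00}, whose tester makes $O(n^{3/2}/\eps)$ queries. The dependence on $n$ was brought down to nearly linear in \cite{KS16,CS16,BCPRS20}. Chen, Waingarten and Xie \cite{CWX17b} then gave the first sublinear tester, with $\wto(n^{3/4}/\eps^2)$ adaptive queries. Chen and Waingarten \cite{CW19} later reached $\wto(n^{2/3}/\eps^2)$ by a longer argument that builds on the techniques of \cite{CWX17b}.

As for lower bounds, when $\eps$ is a small constant every tester needs $\widetilde\Omega(n^{2/3})$ queries \cite{CWX17a}, and every non-adaptive one-sided tester needs $\widetilde\Omega(n)$ \cite{CWX17a,BCPRS17}. The theorem of \cite{CWX17b} therefore shows that adaptivity gives one-sided testers a polynomial advantage.

\paragraph{Our Contribution.} We give a short proof of that theorem, in a slightly stronger form.

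\begin{theorem}[Main]\label{thm:main}
Let $n\ge2$ and $0<\eps\le1$. Unateness of $f\colon\{0,1\}^n\to\{0,1\}$ has an adaptive tester that makes
\[
O\left(\frac{n^{3/4}}{\eps^{3/2}}\cdot\log^4 n\cdot\log(n/\eps)\right)
\]
queries, accepts every unate $f$ with probability $1$, and rejects every $f$ that is $\eps$-far from unate with probability at least $2/3$.
\end{theorem}

The bound in \cite{CWX17b} is $O(n^{3/4}\eps^{-2}\log^{16}n\log^2(n/\eps))$, so Theorem~\ref{thm:main} implies it for all $n$ and $\eps$. We do not recover the exponent $2/3$ of \cite{CW19}. However, for $n^{-1/2}\ll\eps\ll n^{-1/6}$ our bound is smaller than each of the earlier ones in Table~\ref{tab:bounds}. Like the tester of \cite{CWX17b}, ours needs only two batches of queries.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
Reference & \cite{BCPRS20} & \cite{CWX17b} & \cite{CW19} & Theorem~\ref{thm:main}\\
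\hline
Queries & $O(n/\eps)$ & $\wto(n^{3/4}/\eps^2)$ & $\wto(n^{2/3}/\eps^2)$ & $\wto(n^{3/4}/\eps^{3/2})$\\
\hline
\end{tabular}
\caption{Adaptive one-sided testers for unateness.}\label{tab:bounds}
\end{table}

Both \cite{CWX17b} and \cite{CW19} rest on the directed Talagrand inequality of Khot, Minzer and Safra \cite{KMS18}, a statement about distance to monotonicity. We also quote this inequality (Theorem~\ref{thm:kms}). Everything else is proved below from elementary probability.

\subsection{Adaptive edge search versus edge decoding}

In this overview $\eps$ is constant and logarithmic factors are ignored. We keep the plan of \cite{CWX17b}. Pick $k\approx\sqrt n$ random directions, and repeatedly call a subroutine that looks for a bi-chromatic edge along them. Reject once some direction has produced both a monotone and an anti-monotone edge. Suppose one call produces these two kinds of edge in the $j$th direction with probabilities $p_j^+$ and $p_j^-$, and let $M=\sum_j\min\{p_j^+,p_j^-\}$. By the birthday paradox, about $\sqrt k/M$ calls suffice. The task is thus to achieve $M\approx1/\sqrt n$ on average. We simplify the way this is done in two places.

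The first concerns scales. The subroutine of \cite{CWX17b}, \emph{adaptive edge search}, examines many directions at once, and the number it can handle depends on the edge being sought. Their algorithm fixes this number in advance, separately for monotone and anti-monotone edges. This leads to a bucketing of the directions, a notion of informative sets, and two algorithms for different ranges of parameters. Our subroutine, \emph{edge decoding}, draws the scale afresh in each call. All edges then contribute to a single output distribution, and the expectation of $M$ can be bounded directly (Lemma~\ref{lem:mass}).

The second concerns the use of isoperimetry. The standard route \cite{KMS18,CWX17b,CS19,CW19,Nai26} extracts an almost regular graph of anti-monotone edges, chooses one scale for it, and shows that most of its edges survive at that scale. Functions of high influence are handled separately. We instead give every point $x$ its own scale $\tau(x)$, and charge each anti-monotone edge to the endpoint with the smaller scale. If $d(x)$ edges are charged to $x$, then the directed Talagrand inequality and Cauchy--Schwarz give
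\[
\Omega(1)\le\big(\E\sqrt d\,\big)^2\le\E[d\,\tau]\cdot\E[1/\tau].
\]
The first factor is the quantity we want to be large, and the second is about $1/\sqrt n$ by Markov's inequality (Lemma~\ref{lem:score}). We have not seen this shortcut in earlier analyses.

The other ideas are borrowed. Scoring a direction by the smaller of its two signs, and reorienting $f$ accordingly, are from \cite{CWX17b}. Edge decoding is their subroutine with random subsets replaced by binary digits, a standard device in group testing. Persistence and Fact~\ref{fact:inf} originate in \cite{KMS18}. We define persistence through undirected random walks, following the ``sticky'' vertices of Chakrabarty and Seshadhri \cite{CS19}, whose monotonicity tester also draws a random scale. The outer loop of our tester is Levin's work investment strategy \cite[Section~8.2.4]{Gol17}, which was applied to unateness in \cite{CS16,BCPRS20}.

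\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:decode} describes edge decoding. Section~\ref{sec:scores} defines scores and states Lemma~\ref{lem:score}. Section~\ref{sec:alg} derives Theorem~\ref{thm:main} from that lemma, which is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Random variables are set in bold, $[n]=\{1,\dots,n\}$, and logarithms are base $2$. Throughout, $\bx$ is uniform in $\{0,1\}^n$. A function is \emph{$\eps$-far} from a property if it differs from each function with that property on at least $\eps2^n$ points.

Let $x^{(i)}$ be $x$ with bit $i$ flipped. The pair $\{x,x^{(i)}\}$ is an \emph{edge in direction $i$}. Naming its endpoints so that $x_i=0$, the edge is \emph{monotone} if $f(x)<f(x^{(i)})$, \emph{anti-monotone} if $f(x)>f(x^{(i)})$, and \emph{bi-chromatic} in either case. We write $E_i^+$ and $E_i^-$ for the sets of monotone and anti-monotone edges in direction $i$. If both are nonempty for some $i$, then $f$ is not unate. Let $\beta$ be the fraction of the $n2^{n-1}$ edges that are bi-chromatic.

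\begin{fact}\label{fact:inf}
$\beta\le\frac2n\big(\sqrt n+2\cdot2^{-n}\sum_i|E_i^-|\big)$.
\end{fact}

\begin{proof}
The sum $\sum_i(2\bx_i-1)$ has second moment $n$, so
\[
2^{-n}\sum_i\big(|E_i^+|-|E_i^-|\big)=\E\Big[f(\bx)\sum_i(2\bx_i-1)\Big]\le\sqrt n.
\]
Substitute this into $\beta=\frac2n\cdot2^{-n}\sum_i(|E_i^+|+|E_i^-|)$.
\end{proof}

An \emph{$r$-step walk} from $x$ flips $r$ independent uniformly random coordinates one after another, with repeats allowed. It is \emph{quiet} if it crosses no bi-chromatic edge. When the starting point is uniform, each step crosses a uniformly random edge. Hence
\begin{equation}\label{eq:walk}
\Pr[\text{an $r$-step walk from $\bx$ is not quiet}]\le r\beta.
\end{equation}

Finally, let $k$ be the largest power of $2$ that is at most $\max\{1,\eps\sqrt n\}$. Thus $\eps\sqrt n/2<k\le\sqrt n$, and $k\le\eps\sqrt n$ unless $k=1$. The set of \emph{scales} is $\calT=\{1,2,4,\dots,k\}$, and $L=|\calT|=O(\log n)$.

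\section{Edge decoding}\label{sec:decode}

A \emph{list} is a sequence $s=(s_0,\dots,s_{k-1})\in[n]^k$ of directions, and we call $0,\dots,k-1$ its \emph{positions}. For a set $A$ of positions, $x^{s,A}$ is the point reached from $x$ by flipping coordinate $s_j$ for each $j\in A$ in turn.

For each $t\in\calT$, split the positions into $k/t$ \emph{blocks} of $t$ consecutive integers. The elements of a block $J$ are in bijection with the patterns of their lowest $\log t$ binary digits. For $0\le b<\log t$, let $J_b$ consist of the $t/2$ elements of $J$ whose digit $b$ is $1$.

The subroutine is given in Figure~\ref{fig:decode}. The idea is that if only one position $j\in J$ matters near $x$, then flipping $J_b$ changes the value of $f$ exactly when $j\in J_b$. The answers then spell out $j$ in binary.

\begin{figure}[ht]
\begin{framed}
\noindent Subroutine $\Decode(s)$

\smallskip
\noindent\textbf{Input:} A list $s\in[n]^k$, and query access to $f$.\\
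\textbf{Output:} A signed position $(j,+)$ or $(j,-)$, or ``fail.''
\begin{enumerate}
\item Choose a scale $t\in\calT$, then a block $J$ of size $t$, then a point $x\in\{0,1\}^n$, each uniformly at random.
\item Query $f(x)$, and query $f(x^{s,J_b})$ for each $0\le b<\log t$.
\item Let $j$ be the element of $J$ whose digit $b$ equals $f(x)\oplus f(x^{s,J_b})$ for each such $b$. (If $t=1$, this is the only element of $J$.) Query $f(x^{(s_j)})$.
\item Output $(j,+)$ if the edge $\{x,x^{(s_j)}\}$ is monotone, $(j,-)$ if it is anti-monotone, and ``fail'' otherwise.
\end{enumerate}
\end{framed}
\caption{The edge decoding subroutine.}\label{fig:decode}
\end{figure}

A call makes at most $L+1$ queries. A \emph{collision} is a pair of calls on the same list with outputs $(j,+)$ and $(j,-)$ for the same $j$. It exhibits a monotone and an anti-monotone edge in direction $s_j$, so collisions never occur when $f$ is unate.

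\section{Scores}\label{sec:scores}

We weight each edge by a scale at which it is likely to be decoded.

\begin{definition}[Persistence]
For a point $x$, let $\tau(x)$ be the largest $t\in\calT$ such that a $\lfloor t/2\rfloor$-step walk from $x$ is quiet with probability at least $1-1/(4L)$. For an edge $e=\{x,y\}$, let $\tau(e)=\min\{\tau(x),\tau(y)\}$.
\end{definition}

The scale $t=1$ always qualifies, so $\tau(x)$ is well defined. Since a prefix of a quiet walk is quiet, the same probability bound holds for every walk from $x$ with at most $\tau(x)/2$ steps.

\begin{definition}[Scores]
The scores of direction $i$ and the \emph{total score} of $f$ are
\[
\score_i^\pm=2^{-n}\sum_{e\in E_i^\pm}\tau(e)
\qquad\text{and}\qquad
W=\sum_{i=1}^n\min\{\score_i^+,\score_i^-\}.
\]
\end{definition}

\subsection{Plan for the proof of Theorem~\ref{thm:main}}

Distance from unateness enters the proof only through the next lemma. In it, $\kappa\in(0,1]$ is the absolute constant of Theorem~\ref{thm:kms}.

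\begin{lemma}\label{lem:score}
If $f$ is $\eps$-far from unate, then $W\ge\kappa^2\eps k/(36L^2)$.
\end{lemma}

We postpone its proof to Section~\ref{sec:proof}, and first show that a large total score makes collisions easy to find.

\section{Main algorithm and its analysis}\label{sec:alg}

For a fixed list $s$, let $p_j^\pm(s)$ be the probability that $\Decode(s)$ outputs $(j,\pm)$. Define the \emph{balanced mass} of $s$ to be
\[
M(s)=\sum_{j=0}^{k-1}m_j(s)\in[0,1],\qquad\text{where } m_j(s)=\min\{p_j^+(s),p_j^-(s)\}.
\]

\subsection{Preparation: From scores to balanced mass}

\begin{lemma}\label{lem:mass}
If $\bs$ is uniform in $[n]^k$, then $\E[M(\bs)]\ge W/(2Ln)$.
\end{lemma}

\begin{proof}
Fix a position $j$ and a direction $i$, and condition on $\bs_j=i$. The other entries of $\bs$ remain independent and uniform.

Let $e=\{x,y\}$ be a bi-chromatic edge in direction $i$, with $x_i=0$. Put $t=\tau(e)$, and let $J$ be the block of size $t$ that contains $j$. Say that $e$ is \emph{decoded} if $\Decode(\bs)$, after choosing $(t,J,x)$ in Step~1, arrives at position $j$ in Step~3. This event depends only on $\bs$. To bound its probability, consider a digit $b<\log t$.
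\begin{itemize}
\item If $j\notin J_b$, then $x^{\bs,J_b}$ is the end of a $(t/2)$-step walk from $x$. If this walk is quiet, then $f(x^{\bs,J_b})=f(x)$.
\item If $j\in J_b$, then $x^{\bs,J_b}=y^{\bs,J_b\setminus\{j\}}$ is the end of a $(t/2-1)$-step walk from $y$. If this walk is quiet, then $f(x^{\bs,J_b})=f(y)\ne f(x)$.
\end{itemize}
As $t\le\tau(x),\tau(y)$, digit $b$ of $j$ is read incorrectly with probability at most $1/(4L)$. There are fewer than $L$ digits, so $e$ is decoded with probability at least $3/4$.

Let $\bZ^\pm\in[0,1]$ be the fraction of $E_i^\pm$ that is decoded, where edge $e$ has weight $\tau(e)$. (Set $\bZ^\pm=1$ if $E_i^\pm$ is empty.) Then $\E[\bZ^\pm]\ge3/4$. Step~1 chooses the triple $(t,J,x)$ of an edge $e$ with probability $\frac1L\cdot\frac{\tau(e)}k\cdot2^{-n}$, and distinct edges in direction $i$ have distinct triples. Therefore
\[
p_j^\pm(\bs)\ge\frac{\score_i^\pm}{Lk}\cdot\bZ^\pm.
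\]
Since $\min\{\bZ^+,\bZ^-\}\ge\bZ^++\bZ^--1$, and the right side has expectation at least $1/2$, we get
\[
\E[m_j(\bs)\mid\bs_j=i]\ge\frac{\min\{\score_i^+,\score_i^-\}}{2Lk}.
\]
Now average over the $n$ directions $i$ and sum over the $k$ positions $j$.
\end{proof}

\subsection{Preparation: From balanced mass to a collision}

\begin{lemma}\label{lem:birthday}
If $q\cdot M(s)\ge10\sqrt k$, then $q$ independent calls to $\Decode(s)$ contain a collision with probability at least $1/10$.
\end{lemma}

\begin{proof}
Let $\lambda=q/10$, and consider the first $\bN$ of an infinite sequence of calls, where $\bN$ is an independent Poisson variable of mean $\lambda$. The numbers of occurrences of the outputs $(j,\pm)$ are then independent Poisson variables of means $\lambda p_j^\pm(s)$. Put $a_j=\min\{1,\lambda m_j(s)\}$. Independently for each $j$, both $(j,+)$ and $(j,-)$ occur with probability at least $(1-e^{-a_j})^2\ge a_j^2/4$.

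We have $\sum_ja_j^2\ge1$. This is clear if some $a_j=1$, and otherwise $\sum_ja_j^2\ge\lambda^2M(s)^2/k\ge1$ by Cauchy--Schwarz. So the $\bN$ calls contain a collision with probability at least $1-e^{-1/4}>1/5$. The lemma follows because $\Pr[\bN>q]\le1/10$ by Markov's inequality.
\end{proof}

\subsection{The main algorithm}

The balanced mass could be moderate for most lists, or large for a few. The tester in Figure~\ref{fig:test} covers all possibilities by spending the same effort on each number $q$ of calls per list. Its parameter $Q$ is the smallest power of $2$ with
\[
Q\ge\frac{30000}{\kappa^2}\cdot\frac{L^3n}{\eps\sqrt k}.
\]

\begin{figure}[ht]
\begin{framed}
\noindent Algorithm $\Test$

\smallskip
\noindent\textbf{Input:} A parameter $\eps$, and query access to $f$.\\
\textbf{Output:} ``Accept'' or ``reject.''
\begin{enumerate}
\item For each $q\in\{1,2,4,\dots,Q\}$, perform $Q/q$ independent trials of the following kind: draw $\bs\in[n]^k$ uniformly at random and call $\Decode(\bs)$ $q$ times.
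\item Reject if some trial contains a collision, and accept otherwise.
\end{enumerate}
\end{framed}
\caption{The unateness tester.}\label{fig:test}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tester makes at most $(1+\log Q)\,Q\,(L+1)$ queries. Since $k>\eps\sqrt n/2$, we have $Q=O(L^3n^{3/4}/\eps^{3/2})$, which gives the stated bound. The queries in Step~2 of all calls to $\Decode$ can be made in one batch, and those in Step~3 in a second. A unate function has no collisions, so it is always accepted.

Let $f$ be $\eps$-far from unate, and put $\bY=M(\bs)/(10\sqrt k)\in[0,1]$. Lemmas~\ref{lem:score} and~\ref{lem:mass} give
\[
Q\cdot\E[\bY]\ge Q\cdot\frac{\kappa^2\eps\sqrt k}{720L^3n}\ge41.
\]
By Lemma~\ref{lem:birthday}, a trial with $q$ calls contains a collision with probability at least $\Pr[q\bY\ge1]/10$. The trials are independent, so
\[
\Pr[\text{accept}]\le\exp\bigg(-\frac1{10}\,\E\Big[\sum_q\frac Qq\cdot\one\{q\bY\ge1\}\Big]\bigg).
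\]
The sum is always at least $(Q\bY-1)/2$. Indeed, this is trivial if $Q\bY<1$. Otherwise the smallest $q$ with $q\bY\ge1$ satisfies $q\bY<2$, and its term alone exceeds $Q\bY/2$. Hence $\Pr[\text{accept}]\le e^{-2}<1/3$.
\end{proof}

\section{Proof of Lemma~\ref{lem:score}}\label{sec:proof}

We use the robust directed Talagrand inequality in the following form.

\begin{theorem}[{\cite[Theorem~1.9]{KMS18}, as sharpened in \cite[Theorem~2.9]{PRW22}}]\label{thm:kms}
There is an absolute constant $\kappa\in(0,1]$ with the following property. Let $f\colon\{0,1\}^n\to\{0,1\}$ be $\eps$-far from monotone. Assign each anti-monotone edge of $f$ to one of its two endpoints in any way, and let $d(x)$ be the number of edges assigned to $x$. Then $\E\big[\sqrt{d(\bx)}\,\big]\ge\kappa\eps$.
\end{theorem}

Those papers describe the assignment as a coloring, in which red edges count toward the endpoint of value $1$ and blue edges toward the endpoint of value $0$. The original version in \cite{KMS18} has $\kappa=\Omega(1/\log(n/\eps))$. It would serve equally well here, at the cost of a factor $O(\log^2(n/\eps))$ in the number of queries.

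\begin{proof}[Proof of Lemma~\ref{lem:score}]
Write $W=z\eps k$. We must show that $z\ge\kappa^2/(36L^2)$, so we may assume $z<1$. In particular $W\le\sqrt n$.

Negating variable $i$ is a symmetry of the cube that preserves quiet walks and the distance to unateness. It exchanges $\score_i^+$ with $\score_i^-$ and leaves the other scores unchanged. We may therefore assume that $\score_i^-\le\score_i^+$ for every $i$.

Assign each anti-monotone edge $e$ to an endpoint $x$ with $\tau(x)=\tau(e)$, and let $d(x)$ be the number of edges assigned to $x$. Abbreviating $d=d(\bx)$ and $\tau=\tau(\bx)$, we have
\[
W=\sum_i\score_i^-=\E[d\,\tau].
\]
Also $2^{-n}\sum_i|E_i^-|\le W\le\sqrt n$, so Fact~\ref{fact:inf} gives $\beta\le6/\sqrt n$.

Next we bound the contribution of points with small persistence. If $\tau(x)=t<k$, then the scale $2t$ does not qualify for $x$. That is, a $t$-step walk from $x$ fails to be quiet with probability more than $1/(4L)$. By \eqref{eq:walk}, this implies $\Pr[\tau=t]\le4Lt\beta$. Summing over the $L-1$ scales below $k$,
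\[
\E\left[\frac{\one\{\tau<k\}}{\tau}\right]\le4L(L-1)\beta\le\frac{24L^2\eps}{k}.
\]
The last step is trivial if $k=1$, since then $L=1$, and otherwise it uses $k\le\eps\sqrt n$.

Monotone functions are unate, so $f$ is $\eps$-far from monotone and Theorem~\ref{thm:kms} applies. Use $\sqrt d\le d=d\tau/k$ where $\tau=k$, and Cauchy--Schwarz where $\tau<k$:
\[
\kappa\eps\le\E\big[\sqrt d\,\big]
\le\frac{\E[d\,\tau]}{k}+\sqrt{\E[d\,\tau]\cdot\E\left[\frac{\one\{\tau<k\}}{\tau}\right]}
\le z\eps+5L\eps\sqrt z\le6L\eps\sqrt z.
\]
Thus $z\ge\kappa^2/(36L^2)$.
\end{proof}

\end{document}
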